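# The Measure on Channels and Diffraction in the Vaidya Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point function of a heavy probe in a collapsing three-dimensional black hole has been matched, at leading exponential order, to a sum of Virasoro identity blocks over OPE channels. We find a measure on channels that makes this relation exact for every probe dimension $\Delta\ge1$ and for shells with any smooth positive density profile. The measure is built from the two chiral blocks alone. At large $\Delta$ it supplies the one-loop factor of the geodesic approximation, but it also has stationary points of its own, which describe diffraction at the point where the shell collapses. We determine when they contribute and show that they dominate in an open set of Lorentzian configurations. There the correlator is exponentially larger than the geodesic prediction. We also obtain the late-time amplitude in closed form for all $\Delta\geq1$.

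## 1 Introduction

Many semiclassical results in AdS$_3$ gravity are reproduced in the dual CFT by the Virasoro identity block [1,2]. This block depends on a choice of channel, and an old idea holds that the sum over channels plays the role of the bulk path integral [3,4].

Anous, Hartman, Rovai and Sonner tested this idea in the Vaidya state, which is dual to a collapsing shell of null dust [5,6]. For two probes on opposite sides of the quench, a channel is labelled by the point $x$ at which the path joining them crosses the dust. The proposal of [6] is

$$
G\approx\int_{-\infty}^{\infty}dx\,\mathcal F(x),\tag{1.1}
$$

where $\mathcal F$ is the product of the left and right identity blocks. For $1\ll\Delta\ll c$, the saddles of (1.1) were shown to coincide with one branch of saddles of the bulk Witten diagram. The relevant saddle was chosen by numerical integration. The same flat measure was later used to find bulk-cone singularities [7].

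On the gravity side, the timelike geodesic result at equal positions is due to [8], where propagators were also spliced across the shell. Complex geodesics in this geometry were recently revisited for twist correlators [9]. At finite $\Delta$ the correlator has been studied in momentum space, numerically and by series expansion, and its decay has been tied to quasinormal modes [8,10,11].

This leaves two questions. The first is the measure in (1.1). It cannot be flat, because without a shell all channels give the same block and the integral diverges. The second is whether the matched saddles actually control the correlator. Geodesic approximations can fail in non-analytic spacetimes [12], and a thin shell is not analytic. We answer both questions.

### 1.1 Setup and summary

Let $\mathcal V$ create the shell at $t=0$, and consider

$$
G=\langle\mathcal V^\dagger\,\mathcal O(t_2,x_2)\,\mathcal V\,\mathcal O(t_1,x_1)\rangle,\qquad t_1<0<t_2 .\tag{1.2}
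$$

We take $c\to\infty$ first, with $\mathcal O$ dual to a free bulk scalar. Write $\mathcal F=(L_+L_-)^{-\Delta}$, where $L_\pm^{-\Delta}$ are the chiral blocks. Our main result is

$$
\boxed{\;G=n_\Delta\int\mathcal F\left[(1-\eta^2)^{\Delta-1}d\eta+\tfrac12(1-\eta^2)^{\Delta}\,d\log\frac{L_-}{L_+}\right]\;}\tag{1.3}
$$

with

$$
\eta=\frac{d\log(L_+L_-)}{d\log(L_-/L_+)},\qquad n_\Delta=\frac{\Gamma(\Delta+\frac12)}{\sqrt\pi\,\Gamma(\Delta)} .\tag{1.4}
$$

The integral runs over the channels $|x-x_2|<t_2$. The density of the shell enters only through the blocks.

For the uniform shell of [6], with final temperature $1/\beta$, we then analyze (1.3) at large $\Delta$. Outside an explicit region $\mathcal D$, only saddles of the identity block contribute. Inside $\mathcal D$ there is an additional term of size

$$
\frac1\Delta\left(\frac{2\beta|t_1|}{\pi}\sinh\frac{2\pi t_2}{\beta}\right)^{-\Delta},\tag{1.5}
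$$

which we interpret as a ray diffracted, in the sense of [13], at the tip $r=0$ of the shell. It dominates at late times whenever $|t_1|<\beta/\pi$. In that regime the geodesic formulas of [5,6,8] do not give the correlator.

We derive the measure from the bulk and do not claim an independent derivation from the bootstrap. The shell is taken to be thin before $\Delta$ is taken large.

Section 2 describes the blocks and works out the consequences of (1.3). Section 3 proves it. Appendix A gives a sharp criterion for the dominance of (1.5) at equal positions.

## 2 Identity blocks and their measure

### 2.1 The state

Let $U$ be $6/c$ times the chiral stress tensor, with sign such that $U=\pi^2/\beta^2$ in a thermal state. Before the quench $U=U_1$ is constant. The vacuum on the line has $U_1=0$, and a thermal state has $U_1>0$. The vacuum on the unit circle has $U_1=-\frac14$, in which case $x$ is a coordinate on the covering line.

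After the quench both chiralities have

$$
U_2(x)=U_1+\mu(x)\ge0,
$$

with $\mu$ smooth and positive. The state of [6] has $U_1=0$ and $\mu=\pi^2/\beta^2$.

### 2.2 The blocks

At large $c$, the chiral identity block is the two-point function in the uniformizing coordinate [2]. Equivalently, it is $\chi^{-\Delta}$, where $\chi$ solves $\chi''=U\chi$, vanishes with unit slope at the first insertion, and is evaluated at the second. In the channel $x$, both $\chi$ and $\chi'$ are matched at the point $x$ [5,6]. We use this rule for general $\mu$.

Define $\chi_i^\pm$, for $i=1,2$, by

$$
(\chi_i^\pm)''=U_i\chi_i^\pm,\qquad \chi_i^\pm(x_i\pm t_i)=0,\qquad(\chi_i^\pm)'(x_i\pm t_i)=1 .\tag{2.1}
$$

The Wronskian with $\chi_2^\pm$ is constant after the crossing, so

$$
L_\pm(x)=\chi_1^\pm(\chi_2^\pm)'-(\chi_1^\pm)'\chi_2^\pm .\tag{2.2}
$$

For the uniform shell, $(L_+L_-)^{-\Delta}$ is the block found in [6].

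We will use the abbreviations

$$
p_i^\pm=\frac{(\chi_i^\pm)'}{\chi_i^\pm},\quad P_\pm=p_2^\pm-p_1^\pm,\quad a_i=\chi_i^+\chi_i^-,\quad r_1=p_1^+-p_1^-,\quad r_2=p_2^--p_2^+ .\tag{2.3}
$$

These satisfy $L_+L_-=a_1a_2P_+P_-$ and $r_1+r_2=P_--P_+$. Equation (2.1) gives

$$
(\log L_\pm)'=\frac{\mu}{P_\pm},\qquad(\log P_\pm)'=\frac{\mu}{P_\pm}-p_1^\pm-p_2^\pm .\tag{2.4}
$$

Therefore

$$
\eta=\frac{P_++P_-}{P_+-P_-},\qquad \frac{1-\eta^2}{L_+L_-}=\frac{4}{-a_1a_2\,(r_1+r_2)^2}.\tag{2.5}
$$

The saddles of (1.1) are the zeros of $\eta$. We call them *channel saddles*.

### 2.3 The sum over channels

**Theorem 1.** *For $\Delta\ge1$ and $t_1<0<t_2$,*

$$
G=\frac{\Gamma(2\Delta)}{\Gamma(\Delta)^2}\int_{x_2-t_2}^{x_2+t_2}dx\;\frac{r_2-r_1}{a_1^{\Delta}\,|a_2|^{\Delta}\,(r_1+r_2)^{2\Delta}} .\tag{2.6}
$$

*Here $t_1\to t_1+i\epsilon$, the factor $a_1^{-\Delta}$ is the Wightman function of the initial state between $(0,x)$ and $(t_1,x_1)$, and the power of $r_1+r_2$ is principal. With these branches, (2.6) is identical to (1.3).*

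We derive (2.6) in section 3. To obtain (1.3) from it, note that $a_2<0$ in the range of integration and that $\Gamma(2\Delta)/\Gamma(\Delta)^2=4^\Delta n_\Delta/2$. Then (2.5) gives

$$
G=\frac{n_\Delta}{2}\int dx\,(r_2-r_1)(1-\eta^2)^\Delta\,\mathcal F .\tag{2.7}
$$

Since $-P_+/P_-=(1+\eta)/(1-\eta)$, equation (2.4) implies

$$
r_2-r_1=\Big(\log\frac{P_+}{P_-}\Big)'+\Big(\log\frac{L_-}{L_+}\Big)'=\frac{2\eta'}{1-\eta^2}+\Big(\log\frac{L_-}{L_+}\Big)' .
$$

Substituting this into (2.7) gives (1.3).

The measure removes the overcounting in (1.1). As $\mu\to0$ the blocks become independent of $x$ and the second term of (1.3) disappears. The variable $\eta$ runs from $-1$ to $1$, and $n_\Delta\int_{-1}^1(1-\eta^2)^{\Delta-1}d\eta=1$, so the identity block is counted exactly once.

### 2.4 Saddle point analysis

From here until section 3 we take the uniform shell on the vacuum. We set $\beta=2\pi$, so $\mu=\frac14$, and write $t_2=t$, $x_2=0$, $t_1=-\tau$ and $x_1=X\ge0$. Then

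$$
z_1\equiv\frac1{r_1}=\frac{\tau^2-(x-X)^2}{2\tau},\qquad z_2\equiv\frac1{r_2}=\frac{\cosh t-\cosh x}{\sinh t},\tag{2.8}
$$

with $a_1=-2\tau z_1$ and $a_2=-2z_2\sinh t$. Define

$$
Y=e^u=\frac{z_2}{z_1},\qquad W=\frac{4Y}{(1+Y)^2},\qquad G_{\rm tip}=e^{-i\pi\Delta}(4\tau\sinh t)^{-\Delta}.
$$

Theorem 1 becomes

$$
G=\frac{n_\Delta}{2}\,G_{\rm tip}\int_{-t}^{t}dx\,(r_2-r_1)\,W^\Delta .\tag{2.9}
$$

The function $W$ has two kinds of critical points.

* **Zeros of $u'$.** Since $u'=P_++P_-$, these are the channel saddles. At such a point $G_{\rm tip}W^\Delta=\mathcal F$.
* **Solutions of $Y=1$.** At such a point $W=1$. The saddle of the radial integral in section 3 lies at $r=(r_2-r_1)/2$, so these points describe paths through $r=0$. They appear as a second factor in the bulk saddle equation of [6], but were not pursued there.

When $t>\tau+X$, the function $Y$ is positive on $I=(X-\tau,X+\tau)$ and diverges at both ends. Let $Y_0=Y(x_0)$ be its minimum on $I$, and define

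$$
\mathcal D=\{\,t>\tau+X,\ \ Y_0>1\,\}.\tag{2.10}
$$

At $X=0$ this is the region $\tanh(t/2)>\tau/2$.

**Theorem 2.** *Assume $X\neq t+\tau$, $X\neq|t-\tau|$ and $Y_0\ne1$.*

*(i) Outside $\mathcal D$, the large-$\Delta$ expansion of $G$ is a sum over channel saddles with $|Y|<1$. Up to a phase, a non-degenerate saddle $x_\star$ contributes*

$$
\mathcal F(x_\star)\left(1-\frac{1}{r_2^2-r_1^2}\right)^{-1/2}\big(1+O(\Delta^{-1})\big).\tag{2.11}
$$

*(ii) Inside $\mathcal D$, the expansion consists of such saddles together with*

$$
G_{\rm diff}=-\frac{2i}{\Delta}\,G_{\rm tip}\left[\operatorname{Im}\frac{r_1}{(u')^3}\bigg|_{x_d}+O(\Delta^{-1})\right],\tag{2.12}
$$

*where $x_d$ is a solution of $Y=1$ specified below. The imaginary part in (2.12) is positive at $X=0$ and nonzero almost everywhere in $\mathcal D$.*

*(iii) For $t>\tau+X$, set*

$$
\delta=t-\tau-X,\qquad q=\frac{4\tau}{(\delta+2\tau)\sqrt{\delta^2+4}}<1,\qquad w=\frac{4q}{(1-q)^2}.\tag{2.13}
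$$

*If $Y_0>1$ and $w<1$, then $G=G_{\rm diff}+O(\sqrt\Delta\,w^\Delta G_{\rm tip})$. If $Y_0<1$ and $w<W(x_0)$, the real saddle $x_0$ dominates.*

The proof occupies the rest of this subsection.

#### The contour

The integrand of (2.9) is singular at the zeros of $z_1$, $z_2$ and $z_1+z_2$. None of these lies off the real axis in the strip $|\operatorname{Re}x|<t$. To see this, write $x=s+iy$ with $y\neq0$. The zeros of $z_1$ are real, and in the strip $\operatorname{Re}z_2>0$ and $|\operatorname{Im}z_2|<|y|$. If $|s-X|\le\tau$, then $\operatorname{Re}z_1>0$. Otherwise $|\operatorname{Im}z_1|>|y|$. In both cases $z_1+z_2\ne0$.

On the real axis, the $i\epsilon$ prescription sends $z_1\to z_1-i0$. The contour therefore passes below a zero of $z_1$ or $z_1+z_2$ at which that function increases, and above one at which it decreases. Both functions are concave.

Now consider the oval

$$
\cosh s=\cosh t\,\cos y,\qquad|y|<\pi/2,\tag{2.14}
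$$

which passes through $\pm t$ and otherwise lies in the strip. Direct substitution gives $|z_2|=|\sin y|$ on it. The triangle with vertices $x$ and $X\pm\tau$ has area $\tau|y|$, which implies $|z_1|\ge|y|$. Hence $|Y|<1$ on the oval.

The domain $|Y|<1$ is preserved by steepest descent. Indeed, $Y\mapsto W$ maps the unit disc one-to-one onto the plane cut along $[1,\infty)$, and this image is preserved when $|W|$ decreases at fixed phase. The flow cannot reach infinity in finite time, because $u'\to\pm1$ as $x\to\infty$ with $Y$ bounded away from zero. It follows that a contour in $|Y|<1$ decomposes into descent paths through channel saddles with $|Y|<1$.

To evaluate the saddles we need one identity. Differentiating $u'=P_++P_-$ with (2.4) gives

$$
u''-\tfrac12u'\,(\log r_1r_2)'=2\mu-\tfrac12(r_2^2-r_1^2).\tag{2.15}
$$

At a channel saddle, $(\log W)''=u''(r_2-r_1)/(r_2+r_1)$. Gaussian integration with $n_\Delta\simeq\sqrt{\Delta/\pi}$ then yields (2.11).

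#### The case $t<\tau+X$

For spacelike separation, $X>t+\tau$, there are no singularities on $(-t,t)$. This follows from the tangent-line bounds $z_1\le x-X+\tau$ and $z_2\le t-x$.

For timelike separation, $z_1$ and $z_1+z_2$ are positive just to the left of $x=t$. By concavity they increase through any zeros they have in $(-t,t)$, so the contour passes below all of these.

In both cases we can move the contour to the lower half of the oval, and (i) follows.

#### The case $t>\tau+X$

Now the contour passes below the singularities to the left of $I$, crosses $I$, and passes above those to the right.

Starting at $x_0$, follow a curve into the upper half-plane along which $Y$ is real and decreasing. If it meets a critical point, continue along any such branch. The curve cannot return to $(-t,t)$, where $Y$ is either negative or at least $Y_0$. Since $Y$ has no zeros inside the oval, the curve must reach the oval. Let $\gamma$ be this curve together with its mirror image.

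We deform the contour to run from $-t$ along the lower oval, up $\gamma$, and along the upper oval to $t$. If $Y_0<1$, this contour lies in $|Y|<1$, which completes the proof of (i).

If $Y_0>1$, then $\gamma$ passes through $Y=1$ at two points $\bar x_d$ and $x_d$, with $\operatorname{Im}x_d>0$. By Rouché's theorem, $z_1-z_2$ has exactly two zeros inside the oval, as $z_1$ does. These points are therefore simple zeros, and $x_d$ is the unique solution of $Y=1$ in the upper half of the oval's interior.

Elsewhere on $\gamma$ we have $0<W<1$, and the rest of the contour lies in $|Y|<1$. The only new terms thus come from these two points. Near each of them,

$$
\frac{n_\Delta}{2}(r_2-r_1)W^\Delta dx=-n_\Delta\,m(u)\,\frac{\sinh(u/2)}{\cosh^{2\Delta}(u/2)}\,du,\qquad m=\frac{r_2e^{u/2}}{u'} .
$$

The term $m(0)$ drops out by parity. For increasing $u$, Laplace's method gives $-(2/\Delta)\,dm/du$ at $u=0$. By (2.15),

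$$
\frac{dm}{du}\bigg|_{u=0}=-\frac{2\mu\,r_1}{(u')^3}.\tag{2.16}
$$

This is proportional to $\mu$, so the effect disappears when there is no shell. Along the contour $u$ increases through $\bar x_d$ and decreases through $x_d$. Adding the two terms gives (2.12).

At $X=0$, symmetry puts $x_d$ on the imaginary axis. There $r_1>0$ and $u'=i|u'|$, so the imaginary part in (2.12) is positive. It is a real-analytic function on $\mathcal D$.

Moreover, $Y_0$ is an even function of $X$, and it is concave because it is a minimum over $x-X$ of concave functions of $X$. Every point of $\mathcal D$ is therefore joined to $X=0$ within $\mathcal D$. The coefficient can then vanish only on a set of measure zero, which proves (ii).

#### Which term dominates

Replace the oval by a tall rectangle with sides $\operatorname{Re}x=\pm t$, and continue $\gamma$ until it meets the rectangle. On the vertical sides,

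$$
|z_2|^2=4\sin^2\tfrac y2\left(1+\frac{\sin^2\frac y2}{\sinh^2t}\right),\qquad|z_1|^2\ge\frac{(\delta^2+y^2)\big((\delta+2\tau)^2+y^2\big)}{4\tau^2}.\tag{2.17}
$$

We have $4\sin^2\frac y2\le4(\delta^2+y^2)/(\delta^2+4)$. Since $\delta+2\tau\le2t$, we also have $\sin^2\frac y2/\sinh^2t\le y^2/(\delta+2\tau)^2$. Together these give $|Y|\le q$.

The same bound holds on the horizontal sides if the rectangle is tall enough. Thus $|W|\le w$ on the rectangle, which contributes $O(\sqrt\Delta\,w^\Delta G_{\rm tip})$. On $\gamma$, the maximum of $W$ is at $x_d$ and $\bar x_d$ if $Y_0>1$, and at $x_0$ if $Y_0<1$. This proves (iii). ∎

Generically no channel saddle can imitate (2.12). It would need $W=1$, and hence both $z_1=z_2$ and $z_1'=z_2'$. Now $(z_1')^2=1-2z_1/\tau$ and $(z_2')^2=1-2z_2\coth t+z_2^2$, so the common value of $z_1$ and $z_2$ must be $0$ or $2(\coth t-1/\tau)$. For given $t$ and $\tau$, this allows only countably many values of $X$.

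As an example, take $X=0$. The geodesic result [5,8] is

$$
\mathcal F(0)=e^{-i\pi\Delta}\left(2\sinh\tfrac t2+\tau\cosh\tfrac t2\right)^{-2\Delta}.
$$

In $\mathcal D$, the factor $G_{\rm tip}$ exceeds it by $\big[(1+Y_0)^2/4Y_0\big]^\Delta$, with $Y_0=(2/\tau)\tanh(t/2)$.

### 2.5 Late times

As $t\to\infty$ at fixed $\tau$ and $X$, we have $q\to0$ and $Y_0\to2/\tau$. By Theorem 2, diffraction dominates for $\tau<2$ and the real saddle dominates for $\tau>2$. The complex channel saddle followed in [6] is eventually subdominant in both cases. In this limit the integral can be done for any $\Delta$.

**Theorem 3.** *Let $b=\tau/2=\pi|t_1|/\beta$. For $\Delta\ge1$ and any fixed $X$,*

$$
\lim_{t\to\infty}e^{\Delta t}G=i\,e^{-i\pi\Delta}\,\frac{\Gamma(\Delta+\frac12)\Gamma(\Delta-\frac12)}{\Gamma(\Delta)^2}\,(1+b)^{1-2\Delta}\;{}_2F_1\!\left(2\Delta-1,-\tfrac12;\Delta;\frac1{1+b}\right).\tag{2.18}
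$$

*Proof.* The integrand of (2.9) is $4^\Delta(z_1-z_2)(z_1z_2)^{\Delta-1}(z_1+z_2)^{-2\Delta}$, which decays as $|y|^{-2\Delta}$ in the strip. We can therefore use a contour made of two half-lines at $\operatorname{Re}x=\pm t$ and the full line $\operatorname{Re}x=X$.

By (2.17), the half-lines contribute $O(\delta^{1-2\Delta})$ to the integral. On the full line, $z_2\to1$ uniformly and $z_1=b+y^2/4b$. Dominated convergence then gives the limit $\frac i2e^{-i\pi\Delta}n_\Delta b^{-\Delta}A$, where

$$
A=2\sqrt b\int_b^\infty\frac{dz}{\sqrt{z-b}}\,\frac{z^{\Delta-1}(z-1)}{(1+z)^{2\Delta}} .
$$

Use

$$
\frac{z^{\Delta-3/2}(z-1)}{(1+z)^{2\Delta}}=-\frac1{\Delta-\frac12}\,\frac{d}{dz}\frac{z^{\Delta-1/2}}{(1+z)^{2\Delta-1}}
$$

and integrate by parts, defining the result by analytic continuation in the exponent of $z-b$. This gives

$$
A=-\frac{b^{3/2}}{\Delta-\frac12}\int_b^\infty\frac{z^{\Delta-1}\,dz}{(z-b)^{3/2}(1+z)^{2\Delta-1}}=\frac{2\sqrt\pi\,\Gamma(\Delta-\frac12)}{\Gamma(\Delta)}\,\frac{b^\Delta}{(1+b)^{2\Delta-1}}\;{}_2F_1 ,
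$$

where the last step is Euler's integral and ${}_2F_1$ has the arguments shown in (2.18). ∎

The transition at $b=1$ is visible in (2.18). For $b>1$ and $\Delta\to\infty$, the hypergeometric function tends to $\sqrt{(b-1)/(b+1)}$, in agreement with (2.11). For $b<1$, its series contains terms that grow exponentially with $\Delta$, and these all have the same sign.

There is also a signature at finite $\Delta$. As $b\to0$ with $\Delta>\frac32$, the amplitude diverges as $b^{3/2-\Delta}$, although the individual blocks are regular there. For $\Delta<\frac32$ it tends to $-ie^{-i\pi\Delta}\tan\pi\Delta$. The imaginary part of this limit is $-\sin\pi\Delta$, which matches the thermal commutator.

## 3 Bulk calculation

We now prove (2.6) for general $U_1$ and $\mu$. In Eddington–Finkelstein gauge the geometry is [14,15]

$$
ds^2=-(r^2-M)\,dv^2+2\,dv\,dr+2N\,dv\,dx+r^2dx^2,\tag{3.1}
$$

$$
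M=2\big[U(x+v)+U(x-v)\big],\qquad N=U(x+v)-U(x-v),
$$

with $U=U_1$ for $v<0$ and $U=U_2$ for $v>0$. Across the shell $N$ is continuous and $M$ jumps by $4\mu(x)$.

Let $\phi$ be the Wightman function between the bulk field and $\mathcal O(t_1,x_1)$. It solves $\Box\phi=\Delta(\Delta-2)\phi$, is normalizable, and is continuous across the shell. The correlator is $G=\lim_{r\to\infty}r^\Delta\phi$ at $(v,x)=(t_2,x_2)$. We keep $\epsilon>0$, so that $r^\Delta\phi$ is smooth in $v$, $x$ and $1/r$ on each side of the shell.

**Propagators.** Extend (2.3) away from the shell by defining

$$
a_i(v,x)=\chi_i^+(x+v)\,\chi_i^-(x-v),\qquad\sigma_i=r\,a_i+\partial_va_i .
$$

Dropping the index $i$, equation (2.1) implies

$$
a_{vv}+a_{xx}=Ma,\qquad a_{vx}=Na,\qquad a_x^2-a_v^2=a\,(a_{xx}-a_{vv}).
$$

In particular $\sigma_x-N\sigma_r=ra_x$. Using $\sqrt{-g}=r$, we find

$$
(\nabla\sigma)^2=2\sigma_v\sigma_r+(r^2-M)\sigma_r^2+\frac{(\sigma_x-N\sigma_r)^2}{r^2}=\sigma^2,
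$$

$$
\Box\sigma=3\sigma+\frac{a_{vv}+a_{xx}-Ma}{r}=3\sigma .
$$

Hence $\sigma_i^{-\Delta}$ solves the wave equation on side $i$. Before the shell, $\phi=\sigma_1^{-\Delta}$ is the usual bulk-to-boundary Wightman function of the initial state. On the shell,

$$
\sigma_1=a_1(r+r_1),\qquad\sigma_2=a_2(r-r_2).\tag{3.2}
$$

For $0\le v<t_2$, define the retarded kernel

$$
K=\frac{(-\sigma_2)_+^{-\Delta}}{\Gamma(\Delta)\Gamma(1-\Delta)}\quad\text{for }|x-x_2|<t_2-v,\tag{3.3}
$$

and $K=0$ otherwise. Here $(\cdot)_+^{-\Delta}/\Gamma(1-\Delta)$ is the standard distribution that is entire in $\Delta$.

Because $U_2\ge0$, we have $\chi_2^+<0<\chi_2^-$ in this range of $x$, and both derivatives are positive. Thus $a_2<0$ and $\partial_va_2>0$, and the support of $K$ stays away from $r=0$. On the walls $|x-x_2|=t_2-v$ we have $\sigma_2>0$, so the restriction in (3.3) creates no sources. Being a discontinuity of $\sigma_2^{-\Delta}$, the kernel solves the wave equation.

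**The conserved pairing.** Following the splicing method of [6,8], consider the Klein–Gordon product on a surface of constant $v$:

$$
Q(v)=-\int dx\,dr\;r\,(K\partial_r\phi-\phi\,\partial_rK)=-\int dx\,dr\;K\,(2r\partial_r+1)\phi .\tag{3.4}
$$

The flux through large $r$ is $O(r^{1-2\Delta})$, so $Q$ is independent of $v$.

The new observation is that the radial integral is elementary. By (3.2) it is a beta function:

$$
\int dr\,K\,(r+\rho)^{-\Delta}=\frac{\Gamma(2\Delta-1)}{\Gamma(\Delta)^2}\,|a_2|^{-\Delta}(r_2+\rho)^{1-2\Delta}.
$$

Acting on $(r+\rho)^{-\Delta}$, the operator $-(2r\partial_r+1)$ equals $2\Delta-1+2\rho\,\partial_\rho$. Therefore

$$
-\int dr\,K\,(2r\partial_r+1)(r+\rho)^{-\Delta}=\frac{\Gamma(2\Delta)}{\Gamma(\Delta)^2}\,\frac{r_2-\rho}{|a_2|^{\Delta}(r_2+\rho)^{2\Delta}} .\tag{3.5}
$$

Doing this integral first loses nothing at the corners where the walls meet $r=\infty$. To check this, replace the distribution $r^\Delta K\propto(-\sigma_2/r)_+^{-\Delta}$ by $(-\sigma_2/r)_+^{-\lambda}$. For $\operatorname{Re}\lambda<1$ the double integral converges absolutely. After the radial integration, the integrand behaves at the endpoints as $|a_2|^{2\Delta-1-\lambda}$, which remains integrable as we continue to $\lambda=\Delta$.

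We now evaluate $Q$ twice. First let $s=t_2-v\to0$. The support of $K$ shrinks to the boundary point $(t_2,x_2)$, where $\phi\simeq G\,r^{-\Delta}$, $|a_2|\simeq s^2-(x-x_2)^2$ and $\partial_va_2\simeq2s$. Equation (3.5), applied on this slice with $\rho=0$, gives

$$
Q\to G\,\frac{\Gamma(2\Delta)}{\Gamma(\Delta)^2}\int_{-s}^{s}d\xi\,\frac{(s^2-\xi^2)^{\Delta-1}}{(2s)^{2\Delta-1}}=G .
$$

Second, at $v=0$ continuity gives $\phi=a_1^{-\Delta}(r+r_1)^{-\Delta}$. Equation (3.5) with $\rho=r_1$ shows that $Q(0)$ is the right-hand side of (2.6). This proves Theorem 1. ∎

As a check, send $t_1\to-\infty$ for the uniform shell with $\beta=2\pi$. The ratio of $G$ to the vacuum correlator becomes

$$
\frac{\Gamma(2\Delta)}{\Gamma(\Delta)^2}\int_{-t}^{t}dx\,\frac{(2\cosh t-2\cosh x)^{\Delta-1}}{(2\sinh t)^{2\Delta-1}}=1-\frac{\Delta^2\,t^2}{2(2\Delta+1)}+O(t^4).
$$

This agrees with the corresponding limit of the zero-momentum moments obtained by recursion in [11].

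The kernel (3.3) samples the shell only at $r\ge r_2$, which for the uniform shell lies outside the horizon. The tip enters (2.12) through analytic continuation in the channel label, so its appearance is consistent with causality.

## Appendix A: A sharp criterion at equal positions

The condition $w<1$ in Theorem 2 is sufficient for diffraction to dominate. At $X=0$ we can give a condition that is also necessary. Since $\mathcal D$ then requires $\tau<2$, we restrict to this range.

**Proposition.** *Let $X=0$, $\tau<2$, $t>\tau$ and $\tanh(t/2)\ne\tau/2$. There is exactly one channel saddle $x_\star$ with $\operatorname{Re}x_\star>0$ and $0<\operatorname{Im}x_\star<\pi$, and*

$$
G=G_{\rm axis}+2G_\star+O(0.84^\Delta\,G_{\rm tip}).
$$

*Here $G_\star$ is the contribution (2.11) of $x_\star$. The term $G_{\rm axis}$ is given by (2.12) if $\tanh(t/2)>\tau/2$, and by (2.11) at $x=0$ otherwise. In particular, diffraction dominates exactly when $\tanh(t/2)>\tau/2$ and $|W(x_\star)|<1$.*

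*Proof.* Use the rectangle of section 2.4, crossing it along the imaginary axis. The integrand is even, so the two remaining pieces contribute equally.

*The axis.* Here $Y(iy)\propto(\cosh t-\cos y)/(\tau^2+y^2)$ is positive. It has a strict, non-degenerate maximum at $y=0$, because $\cosh t-1>\tau^2/2$. Also $z_2-z_1$ decreases with $|y|$, because $\sinh t>\tau$. Laplace's method gives $G_{\rm axis}$. Since $Y(0)>\tanh1$, the maximum of $W$ on the axis exceeds $0.98$.

*Counting saddles.* On the real axis write

$$
Y\propto\frac{\cosh t-\cosh x}{t^2-x^2}\cdot\frac{t^2-x^2}{\tau^2-x^2}.
$$

Both factors are positive and increasing on $(0,\tau)$ and on $(t,\infty)$. On $(\tau,t)$, $|Y|$ decreases. So $x=0$ is the only real saddle, and $Y_0=Y(0)$.

On the lines $\operatorname{Im}x=\pm\pi$, the ratio $z_2'/z_2$ is real and $\operatorname{Im}u'$ has the sign of $\operatorname{Im}x$. Also $u'\to\pm1$ as $\operatorname{Re}x\to\pm\infty$. Thus $u'$ winds once around the strip $|\operatorname{Im}x|<\pi$. It has four poles there, and hence five zeros.

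*Locating $x_\star$.* Follow the curves that leave the simple zero $x=t$ with $\arg Y$ fixed and $|Y|$ increasing. Those with $0<\arg Y<\pi$ stay in the first quadrant, because $Y$ is real on both axes. The sign of $\operatorname{Im}u'$ keeps them below $\operatorname{Im}x=\pi$.

Suppose that none of them met a saddle with $|Y|<1$. Together with their mirror images and the two real curves, they would fill a component of $\{|Y|<1\}$ containing only one zero of $Y$. This is impossible, since the line $\operatorname{Re}x=t$ joins $t$ to $t+2\pi i$ within $|Y|\le q$.

So one curve meets a saddle $x_\star$ with $|Y|<1$. The points $0$, $\pm x_\star$ and $\pm\bar x_\star$ account for all five zeros. Hence $x_\star$ is unique and non-degenerate.

*Passing through $x_\star$.* Leave $x_\star$ along the second curve on which $|Y|$ decreases at fixed phase. It stays in the first quadrant, where $\operatorname{Im}z_1<0$. It can cross a line $\operatorname{Im}x=2\pi k$ only where $z_2>0$, that is, at $\operatorname{Re}x<t$.

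It cannot escape to infinity. There $|Y|<1$ forces $\operatorname{Re}x=O(\log\operatorname{Im}x)$, so $\arg Y$ would tend to zero on those lines. It therefore ends at a zero $t+2\pi in$ with $n\ge1$.

We may replace the segment from $t$ to $t+2\pi in$ by this path. Both pass to the left of the intermediate zeros of $Y$. Between them $|Y|<1$ by the maximum principle, so no pole of $W$ is crossed. On the new path $|W|$ has its only maximum at $x_\star$, which gives $G_\star$.

*The remainder.* On the rest of the vertical side, $k=y/2\ge\pi$. There $|\sin k|/k\le1/(\pi+1)$, and (2.17) gives

$$
|Y|\le\frac{|\sin k|}{k}\sqrt{\frac{\tau^2+1}{\tau^2+k^2}}\le\frac1{\pi+1}\sqrt{\frac5{4+\pi^2}}<0.15 .
$$

Hence $|W|<0.831$ on this part of the contour. The same holds on the top side of a sufficiently tall rectangle. ∎
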